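\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\TV}{\mathbf{TV}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Os}{\mathsf{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\bn}{\bar\nu_n}
\newcommand{\gb}{\gamma_\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[The regularity threshold for the rate $1/n$]{The regularity threshold for the rate $1/n$\\ in the central limit theorem for $\beta$-ensembles}
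\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angst, Herry, Malicet and Poly proved that a linear statistic of a single-cut regular $\beta$-ensemble is at distance $O(1/n)$ from its Gaussian limit, in total variation and in Wasserstein distances, when the test function is $\CC^{14}$. We determine the H\"older exponent at which this rate sets in, for every $\beta>0$. Put $\gb=\max(1/2,1-2/\beta)$. The rate $1/n$ holds on $\CC^{1,\gamma}$ if $\gamma>\gb$, and it fails for a generic element of $\CC^{1,\gamma}$ if $\gamma<\gb$. Below the threshold we obtain the rate $n^{-(1+\gamma-\gb)+\eps}$, whose exponent is optimal for $\beta\ge4$. We also prove the central limit theorem for all $\gamma$-H\"older test functions with $\gamma>\gb$. The main tool is an extension of the rigidity estimate to functions of bounded $1/\gb$-variation, obtained by comparison with the circular ensemble.
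\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Overview of the contributions}

Fix $\beta>0$ and a potential $V$. Let $\lambda_1<\dots<\lambda_n$ have the law $\PP$ whose density is proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{j}e^{-\beta nV(\lambda_j)},
\]
and let $\mu_V$ be the equilibrium measure. We study the speed at which the linear statistic
\[
X=\sum_{j=1}^n\xi(\lambda_j)-n\int\xi\,d\mu_V
\]
approaches its Gaussian limit. The main theorem of \cite{AHMP} gives the speed $1/n$ for $\xi\in\CC^{14}$. We show that the regularity really needed is governed by
\[
\gb:=\max\Big(\frac12,\,1-\frac2\beta\Big).
\]
\begin{itemize}
\item (Theorem \ref{th:main}) The speed is $1/n$ as soon as $\xi\in\CC^{1,\gamma}$ with $\gamma>\gb$.
\item (Theorem \ref{th:sharp}) This is false for $\gamma<\gb$, whatever $\beta$ and the admissible potential.
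\item (Theorem \ref{th:rough}) Bounded moments and the central limit theorem (CLT) hold with one derivative less, on $\CC^{0,\gamma}$ with $\gamma>\gb$.
\end{itemize}

\subsection{Motivations}

The limiting variance is an $H^{1/2}$ seminorm, and it ignores the discreteness of the particles. A rough test function detects this discreteness in two ways. At the edges the spacing is $n^{-2/3}$, so a function with $s$ derivatives can produce an error $n^{-2s/3}$. In the bulk, the density is expected to oscillate at wavelength $1/n$ with relative amplitude $n^{-2/\beta}$ \cite{Ha,DF}, which can produce an error $n^{1-2/\beta-s}$. Both errors are $O(1/n)$ exactly when $s\ge1+\gb$. We prove that these two effects determine the threshold.

\subsection{Statement of the main results}

\subsubsection{Assumption and notations}
Let $\mu_{sc}(dx)=\frac2\pi\sqrt{1-x^2}\,dx$ and $\rho(dx)=\frac{dx}{\pi\sqrt{1-x^2}}$ on $[-1,1]$.

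\begin{assumption}
The potential is of class $\CC^7$, with $\inf V''>-\infty$ and $\liminf_{|x|\to\infty}V(x)/\log|x|>1$. We have $\mu_V=S\mu_{sc}$ with $S>0$ on $[-1,1]$. The function $V-\int\log|\cdot-y|\,\mu_V(dy)$ attains its minimum only on $[-1,1]$.
\end{assumption}

This is the setting of \cite{AHMP,LLW}, with the conditions that exclude outliers made explicit. It is in force throughout. Write $\nu_n=\sum_j\delta_{\lambda_j}$, $\bn=\nu_n-n\mu_V$, $\pr f\mu=\int f\,d\mu$, and $\Delta f(x,y)=\frac{f(x)-f(y)}{x-y}$. The limiting mean and covariance are
\begin{align*}
m(f)&=\Big(\frac1\beta-\frac12\Big)\Big[\frac{f(1)+f(-1)}2-\pr f\rho-\frac12\iint\frac{S'(x)}{S(x)}\Delta f(x,y)\,\mu_{sc}(dx)\rho(dy)\Big],\\
c(f,g)&=\frac1{2\beta}\iint\Delta f(x,y)\,\Delta g(x,y)\,(1-xy)\,\rho(dx)\rho(dy).
\end{align*}
(The prefactor of $m$ is printed with the opposite sign in \cite{AHMP}. The case $V=f=x^2$ confirms the sign above.)

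For $0<\gamma<1$, $\CC^{0,\gamma}$ is the Banach space of bounded $\gamma$-H\"older functions on $\R$, and $\CC^{0,0}$ is that of bounded Borel functions. The space $\CC^{1,\gamma}$ consists of the bounded Lipschitz functions with a derivative in $\CC^{0,\gamma}$. We write $\TV$ for the total variation distance, $\W_p(X,Y)=\inf\|X-Y\|_p$ for the Wasserstein distance, and $N$ for a standard Gaussian vector.

An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-\exp(-n^c)$ for some $c>0$ and all large $n$. We write $Y\prec B$, or $Y=O_\prec(B)$, if for each $\eps>0$ we have $|Y|\le n^\eps B$ w.o.p., uniformly in the parameters. If moreover $|Y|\le n^CB$ surely, then $\|Y\|_p\lesssim n^\eps B$ for all $p$ and $\eps$. Constants, including those in $\lesssim$ and $\asymp$, may depend on $V$, $\beta$ and fixed exponents, but never on $n$.

\subsubsection{Quantitative CLT in total variation and Wasserstein distances}

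\begin{theorem}\label{th:main}
Let $0\le\gamma<1$ and $1\le p<\infty$. Set $a=1$ if $\gamma>\gb$, and take any $a<1+\gamma-\gb$ otherwise. Let $\xi_1,\dots,\xi_d\in\CC^{1,\gamma}$ be such that $1,\xi_1,\dots,\xi_d$ are linearly independent on $[-1,1]$. Put $X=(\pr{\xi_i}\bn)_i$, $m=(m(\xi_i))_i$, $\Sigma=(c(\xi_i,\xi_j))_{ij}^{1/2}$ and $\|\xi\|=\sum_i\|\xi_i\|_{\CC^{1,\gamma}}$. Then for all $n$
\[
\W_p(X,m+\Sigma N)\le K\,\frac{\|\xi\|+\|\Sigma^{-1}\|_{op}\|\xi\|^2}{n^a}.
\]
If $d=1$, then with $\sigma=\Sigma$,
\[
\TV(X,m+\sigma N)\le\frac K{n^a}\Big(\frac{\|\xi\|}\sigma+\frac{\|\xi\|^2}{\sigma^2}\Big).
\]
The constant $K$ depends only on $V,\beta,\gamma,a,p,d$.
\end{theorem}

The order $1/n$ cannot be improved in general: for $V=x^2$, the sum $\sum\lambda_j^2$ has a Gamma law with shape parameter of order $n^2$. The exponent $\gb$ cannot be improved either.

\begin{theorem}\label{th:sharp}
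Let $0\le\gamma<\gb$. Put $a_*=\frac23(1+\gamma)$ if $\beta<4$, and $a_*=\gamma+\frac2\beta=1+\gamma-\gb$ if $\beta\ge4$, so that $a_*<1$. For every $\xi$ in a dense $G_\delta$ subset of $\CC^{1,\gamma}$ and every $a>a_*$,
\[
\limsup_{n\to\infty}n^a\,\TV(X,m+\sigma N)=\limsup_{n\to\infty}n^a\,\W_1(X,m+\sigma N)=\infty.
\]
\end{theorem}

Thus the threshold is identified for every $\beta$, and for $\beta\ge4$ so is the exponent of convergence on every $\CC^{1,\gamma}$. We do not decide whether the rate $1/n$ holds at $\gamma=\gb$. For $\beta<4$ and $\gamma<1/2$, we only locate the exponent between $\gamma+\frac12$ and $\frac23(1+\gamma)$.

\subsubsection{Rough test functions}
From now on $q=1/\gb\in(1,2]$. Define
\[
\V_n(f)=\sup\Big\{\Big(\sum_{i=1}^n|f(t_i)-f(s_i)|^q\Big)^{1/q}:\ -2\le s_1\le t_1\le s_2\le\dots\le t_n\le2\Big\}.
\]
H\"older's inequality gives $\V_n(f)\lesssim n^{(\gb-\gamma)_+}\|f\|_{\CC^{0,\gamma}}$.

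\begin{theorem}\label{th:rough}
\textup{(i)} Uniformly over bounded Borel functions $f$, we have $\pr f\bn\prec\V_n(f)$.

\textup{(ii)} If $\gamma>\gb$ and $f\in\CC^{0,\gamma}$, then $\sup_n\|\pr f\bn\|_p\lesssim\|f\|_{\CC^{0,\gamma}}$ for every $p<\infty$, and $\pr f\bn$ converges in law to $\mathcal N(m(f),c(f,f))$.
\end{theorem}

The moment bound in (ii) fails for $\gamma<\gb$. For $\gamma<1/2$ the limiting variance is unbounded on the unit ball, and for $\beta\ge4$ the functions built in Section \ref{s:bulk} are counterexamples.

\subsection{Comparison with existing results}

\subsubsection{Rates of convergence}
The CLT is due to Johansson \cite{Jo}. Lambert, Ledoux and Webb \cite{LLW} obtained polynomial rates in $\W_2$. The closest work to ours is \cite{AHMP}, where the rates are $1/n$ on $\CC^{14}$, $n^{-1+\eps}$ on $\CC^6$, and $n^{-\gamma/(6+\gamma)+\eps}$ on $\CC^{1,\gamma}$. Dworaczek Guera, Lambert and Peilen \cite{DLP} extend this approach to varying temperatures and mesoscopic scales, for analytic potentials and test functions with several derivatives. For the circular ensemble with $\beta<2$, Bufetov and Gorbunov \cite{BG} identify the $1/n$ correction to the Laplace transform for $H^1$ test functions.

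\subsubsection{Low regularity}
For general $V$ and $\beta$, the CLT was known on $\CC^3_c$ \cite{BLS} and on $\CC^{1,\gamma}$ \cite{AHMP}. For Wigner matrices, Sosoe and Wong \cite{SW} and Landon and Sosoe \cite{LS} approach the exponent $1/2$ by splitting the test function into scales, as we do. A preprint of Zhang \cite{Zh} states a variance bound and a CLT, without rate, for bulk-supported $H^{1/2+\eps}$ functions, quadratic $V$ and all $\beta$. We do not use it, and for $\beta>4$ we do not see how to reconcile that variance bound with the size of the sums in Section \ref{s:bulk}.

\subsubsection{Microscopic oscillations}
The exponent $2/\beta$ comes from predictions of Haldane \cite{Ha} and Forrester \cite{Fo}. Desrosiers and Forrester \cite{DF} computed the density oscillations for classical weights and even $\beta$. For the pair correlation of $\mathrm{Sine}_\beta$, decay bounds are in \cite{QV,DM} and the leading asymptotics are in \cite{As}. We need estimates at finite $n$, for general $V$ and with overwhelming probability, and we prove them directly.

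\subsection{Outline of the proofs and plan of the paper}

As in \cite{AHMP}, we write $X$ as an element of the range of the Dyson generator plus a remainder, and we apply Stein's method (Section \ref{s:stein}). The remainder has a quadratic part and a linear part.

Section \ref{s:master} bounds the quadratic part one scale at a time, by a recursive moment estimate in the spirit of \cite{BMP}.

Section \ref{s:circle} treats linear statistics. On the circle we obtain the sharp decay of oscillations through the complex translation of McBryan and Spencer \cite{MS}. This gives a variance bound. Convexity of the energy, whose use for log-gases is familiar from \cite{BEY}, turns it into a bound w.o.p. Such bounds pass to $\PP$ through the quantile map. Changes of variables between $\beta$-ensembles appear in \cite{Sh,BFG}; ours is singular at the edges, but costs only a factor $\exp(n^\eps)$.

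Section \ref{s:proofs} completes the proofs.

\section{Stein's method with a remainder}\label{s:stein}

The next lemma is a variant of \cite[Thm.~2.1]{AHMP}. The interpolation in its proof is that of \cite{LNP}.

\begin{lemma}\label{l:stein}
Let $Y,Z$ be bounded random vectors and $\tau$ a bounded random matrix. Assume that $\E[(Y_i-Z_i)\varphi(Y)]=\sum_j\E[\tau_{ij}\partial_j\varphi(Y)]$ for all $i$ and all $\varphi$ of class $\CC^1$. For any positive definite $\Sigma$,
\[
\W_p(Y,\Sigma N)\le\|Z\|_p+\|N\|_p\|\Sigma^{-1}\|_{op}\|\tau-\Sigma^2\|_p .
\]
In dimension one, $\TV(Y,\sigma N)\le2\sigma^{-1}\|Z\|_1+2\sigma^{-2}\|\tau-\sigma^2\|_1$.
\end{lemma}

\begin{proof}
Take $N$ independent of $(Y,Z,\tau)$, and let $Y_t=Y\cos t+\Sigma N\sin t$. For smooth compactly supported $\varphi$, the hypothesis and Gaussian integration by parts give
\[
\sin t\;\E[(Y-Z)\cdot\nabla\varphi(Y_t)]=\sin t\cos t\sum_{i,j}\E[\tau_{ij}\partial_{ij}\varphi(Y_t)]=\cos t\;\E[\tau\Sigma^{-1}N\cdot\nabla\varphi(Y_t)].
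\]
Hence $\frac d{dt}\E\varphi(Y_t)=\E[v_t\cdot\nabla\varphi(Y_t)]$, where $v_t=-Z\sin t+(\Sigma^2-\tau)\Sigma^{-1}N\cos t$. The law of $Y_t$ thus solves the continuity equation with velocity $\E[v_t|Y_t]$. By \cite[Thm.~8.3.1]{AGS}, its $\W_p$-speed is at most $\|v_t\|_p$ for $p>1$. Integrate over $[0,\pi/2]$, and let $p\downarrow1$ for the case $p=1$.

For the second bound, scale to $\sigma=1$. By Stein's equation \cite[Thm.~3.3.1]{NP}, the distance is at most the supremum of $|\E[\varphi'(Y)-Y\varphi(Y)]|$ over $\CC^1$ functions with $|\varphi|,|\varphi'|\le2$. This expectation equals $\E[(1-\tau)\varphi'(Y)-Z\varphi(Y)]$.
\end{proof}

\section{The master equation for linear statistics}\label{s:master}

\subsection{The relevant operators}

Define
\[
\A f=\int\Delta f(\cdot,y)\rho(dy),\qquad\Theta_V\psi=-V'\psi+\int\Delta\psi(\cdot,y)\mu_V(dy),\qquad\Q(\psi)=\iint\Delta\psi\,d\bn\,d\bn .
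\]
We use the classical single-cut relations $S=\frac12\A V'$ and $\pr{V'}\rho=0$. The first extends $S$ to a $\CC^5$ function on $\R$. Fix $w\in\CC^5$ supported in $[-2,2]$ and equal to $-1/(2S)$ on an open interval $U\supset[-1,1]$. Put $\psi_f=w\,\A f$.

Let $\Theta_0$ be the operator $\Theta_V$ for $V=x^2$, whose equilibrium measure is $\mu_{sc}$. The Chebyshev polynomials satisfy $\A T_k=U_{k-1}$ and $\Theta_0U_{k-1}=-2T_k$. Checking on polynomials and approximating, we get
\begin{gather*}
\Theta_0\A f=-2(f-\pr f\rho),\qquad\pr{(\A f)'}{\mu_{sc}}=f(1)+f(-1)-2\pr f\rho,\\
\pr{u\A f}{\mu_{sc}}=-\pr{f\Theta_0u}\rho,\qquad c(f,g)=\frac1{2\beta}\pr{g'\A f}{\mu_{sc}}.
\end{gather*}
The last identity holds for Lipschitz $f,g$. The first gives $\Theta_0S=-V'$, hence $\Theta_V\psi=\Theta_0(S\psi)$, hence $\Theta_V\psi_f=f-\pr f\rho$ on $U$. The second gives $m(f)=(\frac12-\frac1\beta)\pr{\psi_f'}{\mu_V}$. The third, with $u=S'/S$, gives
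\begin{equation}\label{e:m}
|m(f)|\lesssim|f(1)|+|f(-1)|+\pr{|f|}\rho .
\end{equation}

The master equation of \cite{AHMP} takes the following weak form.

\begin{lemma}\label{l:master}
Let $f$ be bounded with three bounded continuous derivatives, and let $D_f=-\frac1{\beta n}\sum_j\psi_f(\lambda_j)\partial_j$. For every bounded Lipschitz symmetric function $F$,
\begin{equation}\label{e:master}
\E\big[F\,(\pr f\bn-m(f)-Z(f))\big]=\E[D_fF],
\end{equation}
where
\[
Z(f)=\frac1n\Big(\frac12-\frac1\beta\Big)\pr{\psi_f'}\bn-\frac{\Q(\psi_f)}{2n}+\pr{f-\Theta_V\psi_f}\bn .
\]
Moreover, for Lipschitz $g$,
\begin{equation}\label{e:D}
D_f\pr g\bn=c(f,g)-\frac1{\beta n}\pr{\psi_fg'}\bn .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\E[\sum_j\psi(\lambda_j)\partial_jF]=-\E[FB]$, with
\[
B=\Big(1-\frac\beta2\Big)\pr{\psi'}{\nu_n}+\frac\beta2\iint\Delta\psi\,d\nu_nd\nu_n-\beta n\pr{V'\psi}{\nu_n}.
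\]
The Euler--Lagrange equation gives $\iint\Delta\psi\,d\mu_Vd\mu_V=2\pr{V'\psi}{\mu_V}$. So the last two terms of $B$ add up to $\beta n\pr{\Theta_V\psi}\bn+\frac\beta2\Q(\psi)$. Take $\psi=\psi_f$ and divide by $\beta n$. Finally, \eqref{e:D} follows from $w\mu_V=-\mu_{sc}/2$.
\end{proof}

\subsection{Rigidity and its consequences}

Let $\rho_j$ be the $j/n$-quantile of $\mu_V$. The rigidity theorem \cite[Thm.~2.4]{BEY} states that $\lambda_j-\rho_j\prec n^{-2/3}\min(j,n+1-j)^{-1/3}$. In particular $\sup_x|\bn(-\infty,x]|\prec1$, and all particles lie in $U$ w.o.p. Integrating by parts, we get, simultaneously for all functions,
\begin{equation}\label{e:rig}
\pr f\bn\prec\int_{-2}^2|f'|,\qquad\iint k\,d\bn d\bn\prec\iint_{[-2,2]^2}|\partial_x\partial_yk| .
\end{equation}
The last term of $Z(f)$ vanishes w.o.p.\ and is $O(n\|f\|_{\CC^2})$. It will always be negligible. It follows that $Z(f)\prec\|f\|_{\CC^4}/n$.

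The next lemma will remove factors $n^\eps$ from bounds on smooth statistics.

\begin{lemma}\label{l:remove}
Let $p$ be even, $L\ge1$, and $f$ real and supported in $[-4,4]$. Let either $Y_n=\pr f\bn$ with $\|f\|_{\CC^3}\le L$, or $Y_n=\Q(f)$ with $\|f\|_{\CC^5}\le L$. If $n\ge n'\ge L^{7p}$, then $\|Y_n\|_p\le\|Y_{n'}\|_p+C_p$.
\end{lemma}

\begin{proof}
Let $e_t(x)=e^{itx}$, $M_n=\E\prod_{l\le k}\pr{e_{t_l}}\bn$ and $\Pi=\prod_l(1+|t_l|)$. Let $M_\infty$ be the corresponding moment of the Gaussian field with mean $m$ and covariance $c$. By \eqref{e:master}--\eqref{e:rig}, $M_n$ satisfies the Gaussian moment recursion up to $O(n^{\eps-1}\Pi^4)$. By induction on $k$, $M_n-M_\infty=O(n^{\eps-1}\Pi^4)$. By \eqref{e:rig}, this difference is also $O(n^\eps\Pi)$. The geometric mean with weights $1/6$ and $5/6$ gives $M_n-M_\infty=O(n^{-1/7}\Pi^{3/2})$.

Write $f=\int\hat f(t)e_t\,dt$, so that
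\[
\Q(f)=\int\!\!\int_0^1it\hat f(t)\pr{e_{tu}}\bn\pr{e_{t(1-u)}}\bn\,du\,dt .
\]
By Cauchy--Schwarz, $\int|\hat f|(1+|t|)^{3/2}\lesssim\|f\|_{\CC^3}$ and $\int|\hat f|(1+|t|)^4\lesssim\|f\|_{\CC^5}$. In both cases $|\E Y_n^p-\E Y_{n'}^p|\lesssim(n')^{-1/7}L^p\le1$.
\end{proof}

\subsection{The quadratic term}

Let $z=E+i\eta$ with $|E|\le3$ and $0<\eta\le1$. Put
\[
r_z(x)=\frac1{z-x},\qquad G(z)=\pr{r_z}\bn,\qquad\kappa=|z^2-1| .
\]
Then $\kappa\ge\eta$, $\kappa\asymp|E^2-1|+\eta$ and $G(z)\prec\eta^{-1}$. Also $\Delta r_z(x,y)=r_z(x)r_z(y)$, so $\A r_z=r_z/\sqrt{z^2-1}$.

If $\eta\ge n^{-2}$ and $z_1,z_2$ are within $\eta/2$ of $z$, then \eqref{e:rig} allows us to freeze $w$ at $E$:
\begin{equation}\label{e:freeze}
\begin{aligned}
\Q(wr_{z_1})&=w(E)G(z_1)^2+O_\prec(\eta^{-1}),\\
\pr{(wr_{z_1})'}\bn&=w(E)\pr{r_{z_1}^2}\bn+O_\prec(\eta^{-1}),\\
\pr{wr_{z_1}r_{z_2}^2}\bn&=w(E)\pr{r_{z_1}r_{z_2}^2}\bn+O_\prec(\eta^{-2}).
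\end{aligned}
\end{equation}
For the first line, write $\Delta(wr)(x,y)=w(x)r(x)r(y)+r(y)\Delta w(x,y)$ with $r=r_{z_1}$, and note that $(w-w(E))r$ has variation $O(\log(2/\eta))$.

The following proposition gains a factor $\eta^{1/2}$ by averaging over $E$.

\begin{proposition}\label{p:quad}
Fix $\delta,\eps>0$ and $p<\infty$. Let $0<\eta\le1$, and let $\alpha:[-3,3]\to\mathbb C$ be measurable with $|\alpha|\le\kappa^{-1/2}$. Assume that $\alpha$ vanishes unless $n\eta\sqrt\kappa\ge n^\delta$. Then $\chi=\operatorname{Re}\int\alpha(E)r_{E+i\eta}\,dE$ satisfies $\|\Q(w\chi)\|_p\lesssim n^\eps\eta^{-3/2}$.
\end{proposition}

\begin{proof}
We may assume that $p$ is even and $\eta\gtrsim1/n$. By \eqref{e:freeze}, it suffices to bound
\[
Y=\operatorname{Re}\int\alpha(E)w(E)G(E+i\eta)^2dE .
\]
Fix $z=E+i\eta$ with $\alpha(E)\ne0$. Put $\theta=(\eta/\kappa)^{1/2}$, and let $f=\eta r_{z_1}$ with $|z_1-z|\le\eta/2$.

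\smallskip
\underline{The derivative of $Y$.} Let $k(x)=|x^2-1|+\eta$. For $x,E'\in[-3,3]$, the ratio $k(x)/k(E')$ and its inverse are $O(|E'+i\eta-x|/\eta)$. Hence $\int|\alpha(E')||r_{E'+i\eta}(x)|^2dE'\lesssim\eta^{-1}k(x)^{-1/2}$, and so
\[
D_fY\prec\eta^{-1}\kappa^{-1/2}\pr{|r_z|k^{-1/2}}{\nu_n/n}.
\]
The function $|r_z|k^{-1/2}$ has $\mu_V$-integral $O(\log(2/\eta))$. On $[-2,2]$ it is $O(\eta^{-1}\kappa^{-1/2})=O(n)$, and it has a bounded number of intervals of monotonicity. By \eqref{e:rig}, $D_fY\prec\theta\eta^{-3/2}$.

\smallskip
\underline{The recursion.} Put $g=\eta G$ and $B=\|Y\|_p^{p-1}+\eta^{-3/2}\|Y\|_p^{p-2}$. For $l\ge1$ let
\[
M_l(s)=\sup\big\{|\E[Y^{p-1}g(z_1)\cdots g(z_l)]|:\ |z_j-z|\le s\eta\big\}.
\]
We claim that for fixed $l$ and $0\le s<s'\le1/2$,
\begin{equation}\label{e:rec}
M_l(s)\lesssim n^\eps\theta B+n^{-\delta}\sum_{l'\ge1,\ |l'-l|\le1}M_{l'}(s').
\end{equation}
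Apply \eqref{e:master} and \eqref{e:D} with $F=Y^{p-1}g(z_2)\cdots g(z_l)$, and insert \eqref{e:freeze}. By H\"older's inequality, the following terms contribute $O(n^\eps\theta B)$.
\begin{itemize}
\item The term containing $D_fY$.
\item The mean, since $|m(f)|\lesssim\eta/\kappa+\eta^{1/2}\lesssim\theta$ by \eqref{e:m}.
\item The covariances $c(f,\eta r_{z_j})=O(\eta^2/\kappa^2)$. Indeed $\pr{r_{z_1}r_{z_j}^2}{\mu_{sc}}$ is a second divided difference of $2(z-\sqrt{z^2-1})$, so it is $O(\kappa^{-3/2})$.
\item The errors from \eqref{e:freeze}, which are $\prec1/(n\sqrt\kappa)\le\eta\lesssim\theta$.
\end{itemize}
Each remaining term has a deterministic coefficient $O(1/(n\eta\sqrt\kappa))=O(n^{-\delta})$. In it, either $g(z_1)$ is replaced by $g(z_1)^2$ or by $\eta^2\pr{r_{z_1}^2}\bn$, or $g(z_1)g(z_j)$ is replaced by $\eta^3\pr{r_{z_1}r_{z_j}^2}\bn$. By Cauchy's formula, the last two expressions are averages of $g$ over the circle $|\zeta-z|=s'\eta$, with bounded deterministic weights. This proves \eqref{e:rec}.

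Iterate \eqref{e:rec} $\lceil1/\delta\rceil$ times, and finish with $M_l\lesssim n^\eps B$ and $1/n\lesssim\theta$. This gives $M_2(0)\lesssim n^\eps\theta B$. Therefore
\[
\|Y\|_p^p\lesssim n^\eps\eta^{-3/2}B\int_{-3}^3\frac{dE}\kappa\lesssim n^{2\eps}\eta^{-3/2}B,
\]
which implies $\|Y\|_p\lesssim n^{2\eps}\eta^{-3/2}$.
\end{proof}

\section{Comparison with the circular ensemble}\label{s:circle}

\subsection{Reminders}

Let $\PP^\circ$ be the law of $0<x_1<\dots<x_n<n$ with density $\mathsf p^\circ$ proportional to $\prod_{i<j}\sin^\beta(\pi(x_j-x_i)/n)$. As a point process on $\R/n\mathbb Z$, it is rotation invariant. Write $|t|_n$ for the distance from $t$ to $n\mathbb Z$, and
\[
\St(f)=\sum_jf(x_j)-\int_0^nf,\qquad p_k=\sum_je^{2\pi ikx_j/n},\qquad\Di=\sup_{0\le t\le n}|\St(\mathbf 1_{[0,t]})| .
\]
The set $\Omega_R=\{\Di\le R\}=\{j-R\le x_j\le j-1+R\text{ for all }j\}$ is convex.

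Let $\PP^\bullet$ be the law of the configuration $0=y_0<\dots<y_{n-1}<n$ seen from a uniformly chosen particle. Its density is proportional to the same product of sines.

We use two exact results. First, by \cite[Thm.~1]{JM}, $\E^\circ|p_k|^2\le\frac{2k}\beta(1+\frac1{n-k+2/\beta})^k$ for $1\le k\le n$. Hence
\begin{equation}\label{e:JM}
\E^\circ|p_k|^2\le C_\delta\,k,\qquad1\le k\le(1-\delta)n .
\end{equation}
Second, the Morris integral \cite[Ch.~4]{Fo} gives, for $\tau\in\mathbb C$,
\[
\E^\circ\exp\Big(2\pi i\tau\sum_j\Big(\frac{x_j}n-\frac12\Big)\Big)=\prod_{k=0}^{n-1}\frac{\Gamma(1+k\beta/2)^2}{\Gamma(1+k\beta/2+\tau)\,\Gamma(1+k\beta/2-\tau)} .
\]
It gives the same formula for $y_1,\dots,y_{n-1}$ under $\PP^\bullet$, without the factor $k=0$. Taking $\tau=-1$ in the latter,
\begin{equation}\label{e:morris}
\big|\E^\circ[p_ne^{-2\pi i\sum_jx_j/n}]\big|=n\prod_{k=1}^{n-1}\frac{k\beta/2}{1+k\beta/2}\asymp n^{1-2/\beta}.
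\end{equation}
Now take $\tau$ imaginary, and use $\Gamma(x)^2/|\Gamma(x+is)|^2\le e^{2s^2/x}$ for $x\ge1$. We find that $\sum_j(x_j/n-1/2)$ is sub-Gaussian with variance parameter $O(\log n)$. The variable $\St(\mathbf 1_{[0,t]})$ is the difference of two rotated copies of this sum. A union bound over integer $t$ gives
\begin{equation}\label{e:tail}
\PP^\circ(\Di>1+u)\le4n\exp(-cu^2/\log n).
\end{equation}
A rotation at most doubles $\Di$, so a bound of the same form holds under $\PP^\bullet$.

\subsection{Complex translations and a variance bound}

Under $\PP^\circ$, condition on the $\sigma$-field $\mathcal F$ generated by the particles outside an index interval $a<j<b$. Let $\psi$ be real and Lipschitz, with $\|\psi\|_\infty\le n^{1/3}$, and zero outside $(x_a,x_b)$. Put $d(x,y)=\frac n\pi|\sin\frac{\pi(x-y)}n|$. For $a<j<b$, real $\omega$ and large $n$, we have
\begin{equation}\label{e:MS}
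|\E^\circ[e^{i\omega x_j}|\mathcal F]|\le\E^\circ[e^{-\omega\psi(x_j)}J_\psi|\mathcal F],
\end{equation}
where
\[
\log J_\psi=\frac12\sum_k\psi'(x_k)^2+\frac\beta4\Big(1+\frac1n\Big)\sum_{k\ne l}\frac{(\psi(x_k)-\psi(x_l))^2}{d(x_k,x_l)^2}.
\]
Indeed, the conditional density extends holomorphically to the tube over its simplex, where all the sines have positive real part. The homotopy $x_k\mapsto x_k+it\psi(x_k)$ keeps the faces of the simplex in the zero set of this extension. By Stokes' theorem, it does not change the integral. Taking absolute values at $t=1$, and using $|\sin(u+iv)|^2=\sin^2u+\sinh^2v$, gives \eqref{e:MS}. The same argument applies under $\PP^\bullet$, without conditioning, if $\psi(0)=\psi(n)=0$.

\begin{lemma}\label{l:decay}
For each $\eps>0$ there is $\delta>0$ such that $|\E^\bullet e^{i\omega y_r}|\lesssim n^\eps(1+|r|_n)^{-4/\beta}$ for all $r$ and all real $\omega$ with $|\omega|\ge2\pi(1-\delta)$.
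\end{lemma}

\begin{proof}
Assume $r\ne0$ and $\omega\ge\omega_0:=2\pi(1-\delta)$. With $K=\lfloor n^{1-\delta}\rfloor$, set
\[
\psi_0(t)=\sum_{k=1}^K\frac1k\Big(\cos\frac{2\pi k(t-r)}n-\cos\frac{2\pi kt}n\Big),\qquad\psi=\frac2{\beta\pi}(\psi_0-\psi_0(0)).
\]
The number $\Lambda=\psi_0(r)-\psi_0(0)=2\sum_{k\le K}k^{-1}(1-\cos\frac{2\pi kr}n)$ satisfies
\[
2\log(K|r|_n/n)-C\le\Lambda\le C\log n .
\]
In terms of Fourier coefficients,
\[
\iint\frac{(\psi_0(s)-\psi_0(t))^2}{d(s,t)^2}\,ds\,dt=4\pi^2\sum_{k\in\mathbb Z}|k||\hat\psi_0(k)|^2=2\pi^2\Lambda .
\]
Let $u=\Di K/n$. If $P$ is a trigonometric polynomial of degree at most $K$, integration by parts and Bernstein's inequality give $\sum_j|P(y_j)|^2\le(1+4\pi u)\int|P|^2$. Apply this to $\psi'$, for which $\int\psi'^2\lesssim K/n$. Apply it also, in each variable, to $(\psi(s)-\psi(t))/(e^{2\pi is/n}-e^{2\pi it/n})$. Since $\Di\ge1/2$ and $|\psi'|\lesssim K/n$, we obtain
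\[
\log J_\psi\le\frac2\beta\Lambda+C(u+u^2)\log n,\qquad\omega_0\psi(y_r)\ge\frac{4(1-\delta)}\beta\Lambda-Cu .
\]
Use \eqref{e:MS} with $\psi_+=\max(\psi,0)$. We have $J_{\psi_+}\le J_\psi$ and $\omega\psi_+\ge\omega_0\psi$. By \eqref{e:tail}, $\exp(C(u+u^2)\log n)$ has bounded expectation. Hence
\[
|\E^\bullet e^{i\omega y_r}|\lesssim e^{-(2-4\delta)\Lambda/\beta}\lesssim n^{C\delta}|r|_n^{-4/\beta}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:var}
Let $\varphi\in L^2(0,n)$ and $a_l=\|\varphi\|_{L^2(l-1,l)}$. For each $\eps>0$, we have $\E^\circ|\St(\varphi)|^2\lesssim n^\eps\|a\|_{\ell^q}^2$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{l:decay}. Let $k$ be an even real Schwartz function whose Fourier transform is $1$ for $|\omega|\le2\pi(1-\delta)$ and $0$ for $|\omega|\ge2\pi(1-\delta/2)$. Extend $\varphi$ periodically. The $p_j$ are orthogonal, so \eqref{e:JM} gives $\E^\circ|\St(k*\varphi)|^2\lesssim\|\varphi\|_{L^2}^2\le\|a\|_{\ell^q}^2$.

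Write $\varphi-k*\varphi=\sum_lu_l$, where $u_l=\varphi_l-k*\varphi_l$ and $\varphi_l=\varphi\mathbf 1_{(l-1,l]}$ on the circle. Each $u_l$ has integral zero. By rotation invariance,
\[
\E^\circ[\St(u_{l'})\overline{\St(u_l)}]=\sum_{r=0}^{n-1}\E^\bullet H(y_r),\qquad H(y)=\int_0^nu_{l'}(t+y)\overline{u_l(t)}\,dt .
\]
The frequencies of $H$ satisfy $|\omega|\ge2\pi(1-\delta)$, and its Fourier coefficients have $\ell^1$ norm $O(a_la_{l'})$. So the $r$-th term is $O(n^\eps a_la_{l'}(1+|r|_n)^{-4/\beta})$.

Moreover, $|H(y)|\le C_Ma_la_{l'}(1+|y-l'+l|_n)^{-M}$ for every $M$. By \eqref{e:tail}, the terms with $|r-l'+l|_n>n^\eps$ add up to $O(a_la_{l'}/n)$. The covariance is therefore
\[
O\big(n^{C\eps}a_la_{l'}(1+|l-l'|_n)^{-\theta}\big),\qquad\theta=\min(1,4/\beta)=2-2/q .
\]
The kernel $(1+|\cdot|_n)^{-\theta}$ has $\ell^{1/\theta}$ norm $O(\log n)$ on $\mathbb Z/n\mathbb Z$. Young's inequality concludes.
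\end{proof}

\subsection{From second moments to overwhelming probability}

In this subsection $R=\lceil n^\eps\rceil$, with $\eps$ small. For a vector $v$ and an integer interval $I$, let $v_I$ be the average of $v$ over $I$, and put
\[
[v]_I^2=\sum_{i<j\in I}\frac{(v_i-v_j)^2}{(i-j)^2},\qquad[v]=[v]_{\{1,\dots,n\}} .
\]

\begin{lemma}\label{l:conc}
Let $H$ be a real function with $|H|\le n^C$. Assume that $|H(x)-H(y)|\le T(y)([x-y]+R)$ for $x,y\in\Omega_R$, where $\E^\circ[T^2\mathbf 1_{\Omega_R}]\le\Lambda^2$ and $\Lambda\ge1$. Then $|H-\E^\circ H|\lesssim\Lambda R^2$ w.o.p.
\end{lemma}

\begin{proof}
We use Maurey's argument \cite{Ma}. On $\Omega_R$ we have $|x_i-x_j|\le2R|i-j|$. So the Hessian of $-\log\mathsf p^\circ$ dominates the form $\beta[v]^2/(4R^2)$ there. Let $h$ be a median of $H$, and set
\[
A=\Omega_R\cap\{T\le3\Lambda,\ H\le h\},\qquad B=\Omega_R\cap\{H>h+6\Lambda R^2\}.
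\]
For large $n$, $\PP^\circ(A)\ge1/3$. For $x\in B$ and $y\in A$ we have $[x-y]\ge R^2$, and hence
\[
\mathsf p^\circ\big(\tfrac{x+y}2\big)\ge e^{\beta R^2/32}\sqrt{\mathsf p^\circ(x)\mathsf p^\circ(y)}.
\]
The Pr\'ekopa--Leindler inequality gives $\PP^\circ(A)\PP^\circ(B)\le e^{-\beta R^2/16}$. The lower tail is treated in the same way. As $|H|\le n^C$, the median can be replaced by the mean.
\end{proof}

The hypothesis will be checked by chaining. Split an integer interval $I_0$ repeatedly into two parts whose sizes differ by at most one, down to singletons. Call $\mathcal T(I_0)$ the resulting tree of intervals. If $|v_j|\le2R$ and the $g_j$ are $\CC^1$ functions, then
\begin{equation}\label{e:chain}
\Big|\sum_{j\in I_0}\big(g_j(v_j)-g_j(v_{I_0})\big)\Big|\le3[v]_{I_0}\Big(\sum_{I\in\mathcal T(I_0)}\sup_{|\tau|\le2R}\Big|\sum_{j\in I}g_j'(\tau)\Big|^2\Big)^{1/2}.
\end{equation}
Indeed, with $I'$ the parent of $I$, the sum on the left equals $\sum_{I\ne I_0}\int_{v_{I'}}^{v_I}\sum_{j\in I}g_j'$. By Jensen's inequality,
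\[
|v_I-v_{I'}|^2\le|v_I-v_{I'\setminus I}|^2\le\frac92\sum_{i\in I,\,j\in I'\setminus I}\frac{(v_i-v_j)^2}{(i-j)^2}.
\]
Each pair of indices is separated exactly once, so $\sum_I|v_I-v_{I'}|^2\le9[v]_{I_0}^2$. Cauchy--Schwarz gives \eqref{e:chain}.

\begin{proposition}\label{p:circ}
Under $\PP^\circ$, we have $\St(f)\prec\V_n(f)$ uniformly over bounded Borel $f$. Here $\V_n$ is computed on $[0,n]$.
\end{proposition}

\begin{proof}
Assume that $f$ is real, $f(0)=0$ and $\V_n(f)=1$. Extend $f$ periodically from $[0,n)$. Then $|f|\le1$, and $\V_n(f)\lesssim1$ on every interval of length $n$. Let $g=f*Rk(R\,\cdot)$, where $k$ is a real Schwartz function whose Fourier transform is $1$ on $[-1,1]$. By Minkowski's inequality, $\V_n(g)\lesssim1$.

The oscillations $o_l$ of $f$ on $[l-1,l]$ have $\ell^q$ norm $O(1)$ over a period. On $[l-1,l]$, the function $|f-g|+|g'|+|g''|$ is $O(R^2\sum_io_{l+i}(1+|i|)^{-2})$. So its suprema $b_j$ over $[j-4R,j+4R]$, for $1\le j\le n$, satisfy
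\[
\|b\|_{\ell^2}\le\|b\|_{\ell^q}\lesssim R^3 .
\]

\smallskip
\underline{The smooth part.} Let
\[
T(y)^2=\sum_{I\in\mathcal T(\{1,\dots,n\})}\sup_{|\tau|\le2R}\Big|\sum_{j\in I}g'(y_j+\tau)\Big|^2 .
\]
By \eqref{e:chain}, the values of $\St(g)$ at $x,y\in\Omega_R$ differ by at most $3T(y)[x-y]+2RT(y)$. The second term accounts for the shift by the average of $x-y$.

To estimate $T$, use $\sup|s|^2\lesssim\int(|s|^2+|s'|^2)$ on $[-2R,2R]$. Fix $\tau$ and $u\in\{g',g''\}$. For $I=\{l+1,\dots,l'\}$ and $y\in\Omega_R$,
\[
\sum_{j\in I}u(y_j+\tau)=\St\big((u\mathbf 1_{(l,l']})(\cdot+\tau)\big)+\int_l^{l'}u+O\Big(\sum_{\min(|j-l|_n,|j-l'|_n)\le4R}b_j\Big).
\]
Sum the squares over one generation of the tree. By rotation invariance, Proposition \ref{p:var} and $q\le2$, the first terms contribute $O(R\|b\|_{\ell^q}^2)$ in expectation. The second contribute $O(\V_n(g)^2+\|b\|_{\ell^2}^2)$, and the third $O(R^2\|b\|_{\ell^2}^2)$. There are $O(\log n)$ generations. So $\E^\circ[T^2\mathbf 1_{\Omega_R}]\lesssim R^C$, with $C$ absolute. Since $\E^\circ\St(g)=0$, Lemma \ref{l:conc} gives $|\St(g)|\lesssim R^{C}$ w.o.p., for a larger absolute $C$.

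\smallskip
\underline{The submicroscopic part.} For $R<j\le n-R$, let
\[
\mathcal F_j=\sigma(x_i:|i-j|\ge R),\qquad\delta_j=\sup_{|\omega|\ge R}|\E^\circ[e^{i\omega x_j}|\mathcal F_j]| .
\]
Take $\psi(t)=(1-2|t-j|/R)_+$ in \eqref{e:MS}. This is allowed on an $\mathcal F_j$-measurable event containing $\Omega_{R/4}$. An arc of length $R$ holds at most $R+2\Di$ particles, so $\log J_\psi\lesssim(1+\Di/R)^2$. On $\Omega_{R/4}$ we have $\psi(x_j)\ge1/2$. By \eqref{e:tail}, $\E^\circ\delta_j\le e^{-cR}$ for large $n$.

The conditional density of $x_j$ is log-concave, by Pr\'ekopa's theorem. If $\delta_j\le1/2$, its standard deviation is at least $1/R$. The density is then unimodal and $O(R)$, so its Fourier transform is $O(R/|\omega|)$. The function $f-g$ is bounded and has no frequencies in $[-R,R]$. Parseval's identity gives
\[
|\E^\circ[(f-g)(x_j)|\mathcal F_j]|\lesssim(nR\delta_j)^{1/2},
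\]
and this is trivially true if $\delta_j>1/2$.

Put $Y_j=(f-g)(x_j)\mathbf 1_{|x_j-j|\le R}$ and $Y_j'=\E^\circ[Y_j|x_1,\dots,x_{j-R}]$. We have shown that $\E^\circ|Y_j'|\le e^{-c'R}$. Along each residue class modulo $R$, the $Y_j-Y_j'$ are martingale differences bounded by $2b_j$. By Azuma's inequality, each class contributes at most $R\|b\|_{\ell^2}$ w.o.p. The $2R$ omitted indices contribute $O(R)$, and $\int_0^n(f-g)=0$. Thus $|\St(f-g)|\lesssim R^5$ w.o.p. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Transfer to the line}

Define $\Phi:[0,n]\to[-1,1]$ by $n\mu_V[-1,\Phi(t)]=t$.

\begin{proposition}\label{p:transfer}
Let $B$ be an event that holds w.o.p.\ under $\PP^\circ$, and let $\eps>0$. Then, w.o.p.\ under $\PP$, there is $x\in B$ such that $\lambda_j=\Phi(x_j)$ for all $n^\eps\le j\le n-n^\eps$.
\end{proposition}

\begin{proof}
Suppose $\PP^\circ(B^c)\le\exp(-n^c)$. Let $R=n^{\min(c,\eps)/3}$ and $\ell=(R/n)^{2/3}$. By rigidity, the event
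\[
\mathcal G=\Big\{\max_j|\lambda_j|\le1+\ell,\ \sup_x|\bn(-\infty,x]|\le R\Big\}
\]
holds w.o.p. Let $\mathsf p$ be the density of $\PP$.

\smallskip
\underline{Moving the extreme particles inside.} Let $T$ be the continuous map equal to the identity on $[-1+2\ell,1-2\ell]$, with slope $1/3$ elsewhere. It sends $\pm(1+\ell)$ to $\pm(1-\ell)$. On $\mathcal G$, only $O(R)$ particles lie within $4\ell$ of an edge. Applying $T$ changes their mutual energy by $O(R^2)$.

For $|u-1|\le2\ell$, the identity $V'(1)=\int(1-y)^{-1}\mu_V(dy)$ gives, on $\mathcal G$,
\[
\sum_{|\lambda_j|<1-4\ell}\frac1{u-\lambda_j}-nV'(u)=O(R/\ell+n\sqrt\ell)=O(R/\ell).
\]
The same holds near $-1$. Each particle moves by $O(\ell)$, so $\mathsf p(\lambda)\le e^{CR^2}\mathsf p(T\lambda)$. The Jacobian of $T$ is $3^{-O(R)}$.

Put $x_j=\Phi^{-1}(T\lambda_j)$. On $\mathcal G$, this configuration lies in
\[
\Omega'=\Omega_{CR}\cap\{x_1\ge1/8,\ x_n\le n-1/8\}.
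\]
Its law, restricted to $\mathcal G$, has density at most $e^{CR^2}\mathsf p^*$. Here $\mathsf p^*(x)=\mathsf p(\Phi(x))\prod_j\Phi'(x_j)$, which has integral at most $1$.

\smallskip
\underline{Comparing the densities.} For $s,t\in(0,1)$, let $\phi(t)=\Phi(nt)$, $\hat t=\min(t,1-t)$ and
\[
k(s,t)=\log\frac{\phi(s)-\phi(t)}{\sin\pi(s-t)} .
\]
By the Euler--Lagrange equation, $\int_0^1k(s,t)\,ds-V(\phi(t))$ is constant. With $h(t)=\St(\mathbf 1_{[0,nt]})$, it follows that
\[
\log\frac{\mathsf p^*}{\mathsf p^\circ}=\text{const}+\frac\beta2\iint k\,dh\,dh+\Big(1-\frac\beta2\Big)\int\log\phi'\,dh .
\]
We have $\phi'\asymp\hat t^{-1/3}$, and $|\phi^{(r)}|\lesssim\hat t^{2/3-r}$ for $r=2,3$. We claim that
\[
|\partial_s\partial_tk|=\Big|\frac{\phi'(s)\phi'(t)}{(\phi(s)-\phi(t))^2}-\frac{\pi^2}{\sin^2\pi(s-t)}\Big|\lesssim\frac1{\hat s\,\hat t}.
\]
If $|s-t|\le\min(\hat s,\hat t)/2$, this follows by differentiating $\log\Delta\phi$ and $\log\frac{\sin\pi(s-t)}{s-t}$ separately. Otherwise, $|\sin\pi(s-t)|\gtrsim\max(\hat s,\hat t)$ and $|\phi(s)-\phi(t)|\gtrsim\max(\hat s\phi'(s),\hat t\phi'(t))$, so each of the two terms obeys the bound.

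On $\Omega'$ we have $|h(t)|\lesssim R\min(1,n\hat t)$. We can therefore integrate by parts without boundary terms. This shows that $\log(\mathsf p^*/\mathsf p^\circ)$ has oscillation $O(R^2\log^2n)$ on $\Omega'$. The intensity under $\PP^\circ$ is $1$, so $\PP^\circ(\Omega')\ge1/2$ for large $n$. Hence $\mathsf p^*\le2e^{CR^2\log^2n}\mathsf p^\circ$ on $\Omega'$, and
\[
\PP(\mathcal G,\ x\notin B)\le\exp(CR^2\log^2n-n^c).
\]
Only the $O(R)$ extreme particles have been moved, which proves the claim.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:rough}}

As $\Phi$ is increasing, $\V_n(f\circ\Phi)\le\V_n(f)$. Moving $O(n^\eps)$ particles within $[-2,2]$ changes the statistic by $O(n^\eps\V_n(f))$. So (i) follows from Propositions \ref{p:circ} and \ref{p:transfer}.

For (ii), let $\|f\|_{\CC^{0,\gamma}}=1$ and let $p$ be even. By rigidity, we may assume that $f$ is supported in $[-3,3]$. Taking differences of mollifications at dyadic scales, write $f=\sum_{k\ge0}f_k$, with $f_k$ supported in $[-4,4]$ and $\|f_k\|_{\CC^r}\lesssim2^{k(r-\gamma)}$.

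The function $g_k=2^{k(\gamma-\gb)}f_k$ satisfies $\V_n(g_k)\lesssim1$ for all $n$. By (i), $\|\pr{g_k}\bn\|_p\lesssim n^\eps$ for all $n$. Lemma \ref{l:remove}, with $L=C2^{3k}$, improves this to $O(2^{21pk\eps})$. For small $\eps$, summing over $k$ gives the moment bound.

For smooth functions, the CLT follows from \eqref{e:master}--\eqref{e:rig} and Lemma \ref{l:stein}, or from rigidity and \eqref{e:master} if the variance vanishes. The series $\sum f_k$ converges in $\CC^{0,\gamma'}$ for $\gb<\gamma'<\gamma$. On that space $m$ and $c$ are continuous, because $\gamma'>1/2$, and the moment bound holds. The CLT for $f$ follows. \qed

\subsection{Proof of Theorem \ref{th:main}}

Assume that $\|\xi\|=1$, that $p$ is even and that $n$ is large. By rigidity, we may multiply the $\xi_i$ by a cutoff, so that they are supported in $[-2,2]$. We first work with one component $\xi$. Put $e=\gamma-\gb>-1$.

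\subsubsection{Splitting the test function}
Let $\xi_\eta$ be the convolution of $\xi$ with an even mollifier at scale $|\eta|$. Apply the Cauchy--Pompeiu formula to $\xi_\eta(E)+i\eta\xi_\eta'(E)$, multiplied by a cutoff in $\eta$. This gives the Helffer--Sj\"ostrand representation
\[
\xi=\operatorname{Re}\int_0^1\!\!\int_{-3}^3b(z)\,r_z\,dE\,d\eta,\qquad|b(z)|\lesssim\eta^\gamma .
\]
Fix a small $\delta>0$ and put $\tilde n=n^{1-\delta}$. Let $\xi^+$ be the contribution of $\{\tilde n\eta\sqrt\kappa\ge1\}$, and let $\xi^-=\xi-\xi^+$.

We need one estimate at a fixed scale. If $u=\operatorname{Re}\int\alpha(E)r_{E+i\eta}\,dE$, then M.~Riesz's theorem gives $\|u^{(k)}\|_{L^q}\lesssim\eta^{-k}\|\alpha\|_{L^q}$. Also $|u(t)-u(s)|^q\lesssim\int_s^t|u|^{q-1}|u'|$, and the same holds for the derivatives of $u$. By H\"older's inequality,
\begin{equation}\label{e:strip}
\|u^{(k)}\|_\infty+\sup_n\V_n(u^{(k)})\lesssim\eta^{-k-\gb}\|\alpha\|_{L^q}.
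\end{equation}

\subsubsection{The small scales}
In the region defining $\xi^-$, we have $\eta<\tilde n^{-2/3}$ and $|E^2-1|<(\tilde n\eta)^{-2}$. Put $t_\eta=\min(1,(\tilde n\eta)^{-1})$. The slice at height $\eta$ has length $O(t_\eta^2)$, and the integral of $\kappa^{-1/2}$ over it is $O(t_\eta)$. Use \eqref{e:strip}, $2\gb\ge1$, and $\pr{|\A r_z|}{\mu_{sc}}\lesssim\kappa^{-1/2}\log(2/\eta)$. We get
\[
\V_n(\xi^-)+\pr{|\A\xi^-|}{\mu_{sc}}\lesssim\int_0^{\tilde n^{-2/3}}\eta^et_\eta\,d\eta\lesssim
\begin{cases}\tilde n^{-1-2e/3}&\text{if }e>0,\\ \tilde n^{-1-e}\log n&\text{if }e\le0.\end{cases}
\]
By \eqref{e:m},
\[
|m(\xi^-)|\lesssim\|\xi^-\|_\infty\lesssim\int_0^{\tilde n^{-2/3}}\eta^\gamma\log(2/\eta)\,d\eta\lesssim\tilde n^{-2(1+\gamma)/3}\log n .
\]
Here $2(1+\gamma)/3>a$. This is clear if $\gamma>1/2$, and otherwise $a<\gamma+1/2\le2(1+\gamma)/3$. For $\delta$ small enough, Theorem \ref{th:rough}(i) now yields
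\begin{equation}\label{e:small}
\|\pr{\xi^-}\bn\|_p+|m(\xi^-)|+\max_j|c(\xi^-,\xi_j)|\lesssim n^{-a}.
\end{equation}

\subsubsection{The large scales}
We have
\[
\psi_{\xi^+}=\int_{c/n}^1\eta^\gamma\,w\chi_\eta\,d\eta,\qquad\chi_\eta=\operatorname{Re}\int\alpha_\eta(E)r_{E+i\eta}\,dE,
\]
where $\alpha_\eta$ satisfies the hypotheses of Proposition \ref{p:quad} up to a constant factor. Since $q\le2$, we have $\|\alpha_\eta\|_{L^q}\lesssim\log(2/\eta)$. Theorem \ref{th:rough}(i), \eqref{e:strip} and Proposition \ref{p:quad} give
\begin{equation}\label{e:scale}
\|\pr{(w\chi_\eta)'}\bn\|_p+\|\Q(w\chi_\eta)\|_p\lesssim n^\eps\eta^{-1-\gb}\log(2/\eta).
\end{equation}
We remove the factor $n^\eps$ with Lemma \ref{l:remove}. Take $L=C\eta^{-7}\ge\|w\chi_\eta\|_{\CC^5}$ and $n'=\lceil L^{7p}\rceil$. If $n\le n'$, then $n^\eps\lesssim\eta^{-49p\eps}$. If $n>n'$, apply \eqref{e:scale} to the same function in the ensemble with $n'$ particles. This is legitimate because $n'\eta\sqrt\kappa\ge(n')^{1/2}$ for every $E$.

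In both cases, after renaming $\eps$, the left side of \eqref{e:scale} is $O(\eta^{-1-\gb-\eps})$. For small $\eps$, therefore,
\begin{equation}\label{e:large}
\|Z(\xi^+)\|_p\lesssim\frac1n\int_{c/n}^1\eta^{e-1-\eps}\,d\eta\lesssim n^{-a}.
\end{equation}

Interpolating in \eqref{e:strip} gives $\|\chi_\eta\|_{\CC^{0,\gamma}}\lesssim\eta^{-\gamma-\gb}\log(2/\eta)$. As $\gb<1$, the functions $\psi_{\xi^+}\xi_j'$ are bounded in $\CC^{0,\gamma}$. Apply Theorem \ref{th:rough}, part (ii) if $e>0$ and part (i) if $e\le0$. This gives
\begin{equation}\label{e:carre}
n^{-1}\|\pr{\psi_{\xi^+}\xi_j'}\bn\|_p\lesssim n^{-a}.
\end{equation}

\subsubsection{Completion of the proof}
By Lemma \ref{l:master}, the vector $Y=X-m$ satisfies the hypothesis of Lemma \ref{l:stein} with
\[
Z_i=Z(\xi_i^+)+\pr{\xi_i^-}\bn-m(\xi_i^-),\qquad\tau_{ij}=c(\xi_i^+,\xi_j)-\frac1{\beta n}\pr{\psi_{\xi_i^+}\xi_j'}\bn .
\]
By \eqref{e:small}, \eqref{e:large} and \eqref{e:carre}, $\|Z\|_p+\|\tau-\Sigma^2\|_p\lesssim n^{-a}$. Both bounds follow by homogeneity. \qed

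\subsection{Proof of Theorem \ref{th:sharp}}

Consider the continuous linear forms $B_n(\xi)=\E\pr\xi\bn-m(\xi)$ on $\CC^{1,\gamma}$. It suffices to prove that
\begin{equation}\label{e:goal}
\sup_nn^a\|B_n\|=\infty\qquad\text{for every }a>a_* .
\end{equation}
Indeed, the Banach--Steinhaus theorem then gives a dense $G_\delta$ of functions $\xi$, nonconstant on $[-1,1]$, such that $n^aB_n(\xi)$ is unbounded for all $a>a_*$. We have $|B_n(\xi)|\le\W_1(X,m+\sigma N)$. A maximal coupling and Theorem \ref{th:rough}(ii) also give $|B_n(\xi)|\le C_{p,\xi}\TV(X,m+\sigma N)^{1-1/p}$ for every $p$.

In proving \eqref{e:goal} we may use complex test functions. Fix a smooth even probability density $\vartheta$ supported in $[-1,1]$.

\subsubsection{The edge}
Suppose that $\|B_n\|\lesssim n^{-a}$ with $a>2(1+\gamma)/3$. Let
\[
\ell=n^{-2/3},\qquad t=\ell n^{-\eps},\qquad\xi(x)=\vartheta\Big(\frac{1-x}t-2\Big),\qquad f=r_{1+i\ell},\qquad\zeta=\frac{t\,\psi_f\,\xi'}{\psi_f(1)} .
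\]
We have $|\psi_f(1)|\asymp n$. By \eqref{e:m} and \eqref{e:freeze}, $\pr f\bn-m(f)-Z(f)\prec1/\ell$. So \eqref{e:master}, with $F=\pr\xi{\nu_n}\ge0$, gives
\begin{equation}\label{e:edge}
|\E\pr\zeta{\nu_n}|\lesssim n^{-\eps/2}\,\E\pr\xi{\nu_n}+n^{-1}.
\end{equation}
On the support of $\xi$ we have $\psi_f/\psi_f(1)=1+O(n^{-\eps})$. The square root vanishing of the density of $\mu_V$ then gives
\[
n\pr\xi{\mu_V}\asymp n|\pr\zeta{\mu_V}|\asymp nt^{3/2}=n^{-3\eps/2}.
\]
On both $\xi$ and $\zeta$, the form $m$ is $O(\sqrt t)$ by \eqref{e:m}, and $B_n$ is $O(n^{-a}t^{-1-\gamma})$. For small $\eps$ these are $o(n^{-3\eps/2})$. So both expectations in \eqref{e:edge} have exact order $n^{-3\eps/2}$, a contradiction. This proves \eqref{e:goal} for $\beta<4$.

\subsubsection{The bulk}\label{s:bulk}
Let $\beta\ge4$, so that $\gb=1-2/\beta$. Fix a small $\delta>0$, and put $M=n^\delta$ and $L=n/M$. Exponents $C$ below do not depend on $\delta$. Choose $\asymp M$ integers $b\in[n/3,2n/3]$ at mutual distances at least $5L$. Define
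\begin{gather*}
\vartheta_b(t)=\vartheta\Big(\frac{t-b}L\Big),\qquad H_b(t)=\frac1L\int_0^t\vartheta_b,\\
\Os(g)=\sum_jg(x_j)e^{2\pi ix_j},\qquad Y_b=\Os(\vartheta_b)\,e^{-2\pi i\St(H_b)}.
\end{gather*}
Under $\PP$, we read these with $x_j=n\mu_V(-\infty,\lambda_j]$. The phase factor makes $Y_b$ almost invariant under a common shift of the particles near $b$. This will allow us to compare its means in the two models.

\smallskip
\underline{Removing the phase.} Work under either law. Let $D$ be a vector field that acts as $\sum_ju(x_j)\partial_{x_j}$ on the particles in $[b-L,b+L]$, with $|u|\lesssim\log M$ and $|u'|\lesssim M^C/n$ there. Let $W$ be real, let $|\Xi|=1$, and let $s\ge0$ be a constant. Assume that $\E[F(W-Z)]=\E[DF]$ for smooth $F$. Assume also that $Z$, $DW-s$ and $D\Xi$ are polynomially bounded and $\prec M^C/n$. Then
\begin{equation}\label{e:phase}
\E[\Os(\vartheta_b)\,\Xi\,e^{-2\pi iW}]=e^{-2\pi^2s}\,\E[\Os(\vartheta_be^{4\pi^2u})\,\Xi]+O(M^C).
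\end{equation}
To see this, let $g_t=\vartheta_be^{4\pi^2(1-t)u}$ and $\phi(t)=\E[\Os(g_t)\,\Xi\,e^{-2\pi itW}]$ for $0\le t\le1$. We have
\[
\partial_t\Os(g_t)=-4\pi^2\Os(ug_t),\qquad D\Os(g_t)=2\pi i\,\Os(ug_t)+O(M^C).
\]
Differentiate $\phi$ and apply the integration by parts to the factor $W$. The terms containing $\Os(ug_t)$ cancel, leaving $\phi'=-4\pi^2st\,\phi+O(M^C)$. This gives \eqref{e:phase}.

\smallskip
\underline{The mean on the circle.} The function $f(t)=H_b(t)-t/n$ is smooth and periodic. Take $W=\St(f)$, $\Xi=e^{-2\pi i\St(t/n)}$ and $D=\sum_ju(x_j)\partial_{x_j}$, where
\[
u(t)=\frac1{\beta\pi^2}\sum_{k\ge1}\frac{\hat\vartheta(2\pi k/M)}k\cos\frac{2\pi k(t-b)}n,\qquad\hat\vartheta(\omega)=\int\vartheta(t)e^{i\omega t}dt .
\]
Up to a constant, $f(t)=\sum_{k\ge1}(\pi k)^{-1}\hat\vartheta(2\pi k/M)\sin\frac{2\pi k(t-b)}n$. For $k\ge1$, a direct computation gives
\[
\frac1{\mathsf p^\circ}\sum_j\partial_{x_j}\big(e^{2\pi ikx_j/n}\mathsf p^\circ\big)=i\pi\beta p_k+\frac{i\pi}n\Big((2-\beta)kp_k+\beta\sum_{l=1}^{k-1}p_lp_{k-l}\Big).
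\]
Since $|p_l|\le2\pi l\Di$ and $\int u=0$, the hypotheses of \eqref{e:phase} hold with $s=\int uf'=L^{-1}\int u\vartheta_b$.

On $[b-L,b+L]$ we have $u=(\beta\pi^2)^{-1}\log M+O(1)$, and $s$ has the same form. By rotation invariance, $\E^\circ[\Os(g)\Xi]=n^{-1}(\int g)\,\E^\circ[p_n\Xi]$. Hence \eqref{e:morris} and \eqref{e:phase} give, for small $\delta$,
\begin{equation}\label{e:meancirc}
|\E^\circ Y_b|\asymp M^{-2/\beta}\cdot LM^{4/\beta}\cdot n^{-2/\beta}=L^{\gb}.
\end{equation}

\smallskip
\underline{Transfer of the mean.} Choose $|c_b|=1$ with $c_b\E^\circ Y_b>0$, and let $H=\operatorname{Re}\sum_bc_bY_b$. Let $R=\lceil n^\eps\rceil$, $I_b=\{j:|j-b|\le2L\}$ and
\[
T_b(y)^2=\sum_{I\in\mathcal T(I_b)}\Big|\sum_{j\in I}\vartheta_b(j)e^{2\pi iy_j}\Big|^2 .
\]
On $\Omega_R$, the inner sum over $I=\{l+1,\dots,l'\}$ equals $\St(\vartheta_be^{2\pi i\,\cdot}\mathbf 1_{(l,l']})+O(R)$. Proposition \ref{p:var} and $2\gb\ge1$ give $\E^\circ[T_b^2\mathbf 1_{\Omega_R}]\lesssim R^CL^{2\gb}$.

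Let $x,y\in\Omega_R$ and $v=x-y$. Apply \eqref{e:chain} with $g_j(\tau)=\vartheta_b(j)e^{2\pi i(y_j+\tau)}$. This gives
\[
\Os(\vartheta_b)(x)=e^{2\pi iv_{I_b}}\Os(\vartheta_b)(y)+O(T_b(y)[v]_{I_b}+R).
\]
Taylor's formula and the inequality $|I_b|^{-1}\sum_{j\in I_b}|v_j-v_{I_b}|^2\le[v]_{I_b}^2$ give
\[
\St(H_b)(x)-\St(H_b)(y)=v_{I_b}+O([v]_{I_b}+R^2/L).
\]
Also $|\Os(\vartheta_b)(y)|\lesssim\min(L,T_b(y)+R)$. The phases $v_{I_b}$ cancel, so
\[
|Y_b(x)-Y_b(y)|\lesssim(T_b(y)+R)[v]_{I_b}+R^2 .
\]
Since $\sum_b[v]_{I_b}^2\le[v]^2$, Cauchy--Schwarz and Lemma \ref{l:conc} show that, w.o.p.\ under $\PP^\circ$,
\[
|H-\E^\circ H|\lesssim R^C(\sqrt M\,L^{\gb}+M).
\]
The function $H$ depends only on the particles in the intervals $[b-L,b+L]$. By Proposition \ref{p:transfer}, applied to this event intersected with $\Omega_R$, the same inequality holds w.o.p.\ under $\PP$. By \eqref{e:meancirc}, $\E^\circ H\asymp ML^{\gb}$. Taking $\eps$ much smaller than $\delta$, we get $\E H\gtrsim ML^{\gb}$. So $|\E Y_b|\gtrsim L^{\gb}$ for some $b$.

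\smallskip
\underline{The test function.} For this $b$, let $f(\lambda)=H_b(n\mu_V(-\infty,\lambda])$. Then $\St(H_b)=\pr f\bn$, and $\|f\|_{\CC^r}\lesssim M^r$ for $r\le4$. Since $|\Delta f(x,y)|\lesssim\min(M,|x-y|^{-1})$, we have $|\psi_f|\lesssim\log M$ in the bulk. By Lemma \ref{l:master} and \eqref{e:rig}, formula \eqref{e:phase} applies under $\PP$ with
\[
D=D_f,\qquad W=\pr f\bn-m(f),\qquad\Xi=1,\qquad s=c(f,f),\qquad u=-\frac1\beta\Big(\psi_f\frac{d\mu_V}{dx}\Big)\circ\Phi .
\]
It gives $|\E\,\Os(g)|\gtrsim L^{\gb}$ for $g=\vartheta_be^{4\pi^2u}$.

Now $\Os(g)=\pr\xi{\nu_n}$, where $\xi=(ge^{2\pi i\,\cdot})\circ\Phi^{-1}$ is extended by zero. We have $n\pr\xi{\mu_V}=\int ge^{2\pi it}dt=O(M^C)$ by one integration by parts, and $m(\xi)=O(M^C)$ by \eqref{e:m}. Hence $|B_n(\xi)|\gtrsim L^{\gb}$. On the other hand, $\|\xi\|_{\CC^{k,\gamma}}\lesssim M^Cn^{k+\gamma}$ for $k=0,1$. Therefore
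\[
\|B_n\|\gtrsim n^{-(1+\gamma-\gb)-C\delta}.
\]
As $\delta$ is arbitrarily small, \eqref{e:goal} holds for $\beta\ge4$. \qed

\end{document}
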